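# A short, self-contained proof that the coordinate-wise median is optimal in the plane

Claude

*Autonomous unpublished manuscript*

## 1. Results and prior work

Each of $n$ agents reports a point $x_i\in\mathbb R^2$, and a deterministic mechanism $f$ outputs a point $f(x)\in\mathbb R^2$. The mechanism is

- *strategyproof* if no agent can bring the outcome closer to her own point by misreporting;
- *anonymous* if it is symmetric in the reports;
- *unanimous* if $f(y,\dots,y)=y$ for all $y$.

An agent is a *dictator* if the outcome always equals her report. For $1\le p<\infty$, the approximation ratio $\mathrm{AR}_p(f)$ is the least $\alpha\ge1$ such that
$$\sum_i|x_i-f(x)|^p\le\alpha^p\sum_i|x_i-g|^p\qquad\text{for all profiles }x\text{ and all }g\in\mathbb R^2 .$$
It is $\infty$ if there is no such $\alpha$. A finite ratio forces unanimity.

The coordinate-wise median CM is anonymous. It is strategyproof because a misreport can only move each coordinate of the outcome away from the agent. Goel and Hann-Caruthers [GH] proved two main theorems about it.

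**Theorem 1 (optimality).** *Let $n$ be odd and $p\ge1$. Every anonymous strategyproof mechanism $f$ satisfies $\mathrm{AR}_p(f)\ge \mathrm{AR}_p(\mathrm{CM})$.*

**Theorem 2 (exact ratio).** *For odd $n$,*
$$\mathrm{AR}_1(\mathrm{CM})=\sqrt2\,\frac{\sqrt{n^2+1}}{n+1}.$$

**Previous proofs.** In [GH], Theorem 1 is deduced from the classification of all unanimous, anonymous, strategyproof rules in the plane. That classification is due to Kim and Roush [KR] and Peters, van der Stel and Storcken [PSS], and it carries most of the difficulty. Jia [J] recently extended anonymous optimality to all dimensions, through automatic continuity, a normalization theorem and a new classification.

Theorem 2 is proved in [GH] by eight lemmas that deform an arbitrary profile into a one-parameter family. Meir [M] proved the case $n=3$ and the bound $\sqrt2$ for all $n$. Gravin and Jia [GJ], Chan, Lin and Wang [CLW], and Hastings [H] give sharp bounds that are uniform in $n$. These do not yield the value for a fixed odd $n$.

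**What is new.** This paper gives short proofs of both theorems from the definitions. No cited result is used.

- Theorem 2 follows from one choice of weights and the Cauchy–Schwarz inequality (§2). No profile is deformed, and no property of the geometric median is needed.
- Theorem 1 is proved without classifying mechanisms, and without proving that they are continuous (§3). Every unanimous, non-dictatorial strategyproof rule admits nearly T-shaped configurations, and the median never does worse than on such configurations.

Anonymity is used only to exclude dictators, and §4 removes it for odd $n$. Jia [J, §1.3] reports concurrent independent work on anonymity-free optimality in the plane. I have not seen that work, so I cannot compare proofs, and I claim no priority for that extension.

Both theorems are trivial for $n=1$. In §§2–3, let $n=2m+1$ with $m\ge1$.

## 2. Proof of Theorem 2

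Put $k=m/(m+1)=(n-1)/(n+1)$. The claimed ratio equals $\sqrt{1+k^2}$.

**Upper bound.** Translate so that $\mathrm{CM}(x)=0$. For each agent $i$ and coordinate $j\in\{1,2\}$, set
$$w_{ij}=\max\Big(k,\ \frac{|x_{ij}|}{|x_i|}\Big)\in[k,1],$$
reading $0/0$ as $0$. Then for every $g\in\mathbb R^2$,
$$\sum_i|x_i|\ \le\ \sum_{i,j}w_{ij}|x_{ij}|\ \le\ \sum_{i,j}w_{ij}|x_{ij}-g_j|\ \le\ \sqrt{1+k^2}\,\sum_i|x_i-g| .$$

The first inequality holds because $w_{ij}\ge |x_{ij}|/|x_i|$.

For the second, fix $j$ and move from the median $0$ to $g_j$. At least $m+1$ of the numbers $x_{ij}$ get farther away by $|g_j|$. The others, at most $m$ of them, get closer by at most $|g_j|$. So the weighted sum changes by at least $\big((m+1)k-m\big)|g_j|=0$.

The third is Cauchy–Schwarz together with $w_{i1}^2+w_{i2}^2\le1+k^2$. Indeed, either one of the two weights equals $k$, or their squares sum to $1$.

**Lower bound.** Place $m$ agents at $(1,0)$, one at $(-1,0)$, and $m$ at $(0,k)$. The median is the origin, which costs $m+1+mk=(m+1)(1+k^2)$. The point $(0,k)$ costs $(m+1)\sqrt{1+k^2}$. ∎

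With all weights equal to $1$, the same chain is Meir's proof of the bound $\sqrt2$. The weights exploit the one spare vote in an odd population.

## 3. Proof of Theorem 1

### 3.1 Preliminaries

We use two standard facts about a strategyproof mechanism $f$. The first appears, for example, in [LSWZ].

**Merging.** *If a group of agents is made to submit one common report, the resulting mechanism is strategyproof with that group as a single agent.*

To see this, switch the members from a false common report to the true one, one at a time. No switch increases the distance from the outcome to the true point.

**Shrinking.** *If $f(x)=z$ and a report $x_i$ is replaced by $x_i'\in[x_i,z]$, the outcome is still $z$.*

Suppose $x_i'\neq x_i$, and let $z'$ be the new outcome. Strategyproofness at $x_i'$ and at $x_i$ gives
$$|x_i-z'|\le|x_i-x_i'|+|x_i'-z'|\le|x_i-x_i'|+|x_i'-z|=|x_i-z|\le|x_i-z'|.$$
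Equality holds throughout, which forces $z'=z$.

**Shapes.** A profile whose outcome $z$ differs from every report determines a tuple of unit vectors $\big((x_i-z)/|x_i-z|\big)_i$. Say that $f$ *has shape* $u=(u_1,\dots,u_n)$ if $u$ is a limit of such tuples, each of which may first be rotated or reflected as a whole.

If $f$ has shape $u$ and $\alpha=\mathrm{AR}_p(f)<\infty$, then
$$\sum_i r_i^p\le\alpha^p\sum_i|r_iu_i-g|^p\qquad\text{for all } r_1,\dots,r_n\ge0\text{ and } g\in\mathbb R^2. \tag{1}$$
Indeed, suppose first that $u$ comes from an actual profile with outcome $z$. By shrinking, the profile $(z+\varepsilon r_iu_i)_i$ also has outcome $z$ for small $\varepsilon>0$. Comparing $z$ with $z+\varepsilon g$ gives (1). Property (1) is preserved under rotations, reflections and limits.

Write $e_1=(1,0)$ and $e_2=(0,1)$.

### 3.2 Two agents make a right angle

**Lemma 1.** *Let $F$ be a unanimous strategyproof mechanism for two agents.*

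*(a) If $z=F(x,y)$, then $\langle x-z,\,y-z\rangle\le0$.*

*(b) If $F$ has no dictator, then $F$ has shape $(e_1,e_2)$.*

Lin [L] found a related right-angle property for translation-invariant rules. Our proof uses option sets, in the manner of Barberà and Peleg [BP].

*Proof.* (a) For $w\in[z,x]$, shrinking gives $F(w,y)=z$, while $F(w,w)=w$. Strategyproofness for agent 2 gives $|y-z|\le|y-w|$. So $z$ is the point of $[z,x]$ nearest to $y$, which implies (a).

(b) Let $O(y)=\{F(x,y):x\in\mathbb R^2\}$. By strategyproofness, $F(x,y)$ is a point of $O(y)$ nearest to $x$.

*Step 1: if $a\in O(y)$, then $F(w,y)=w$ for all $w\in[y,a]$.*

Take $y$ as the origin, and let $d(v)=|v-F(v,0)|=\operatorname{dist}(v,O(0))$. For $z=F(v,0)$, part (a) gives $\langle v-z,v\rangle\ge0$. Hence, for $\delta\ge0$,
$$d(v-\delta v)^2\le|v-z-\delta v|^2\le d(v)^2+|\delta v|^2 .$$
So a step of length $\ell$ towards the origin raises $d^2$ by at most $\ell^2$. Walk from $a$, where $d=0$, to $w$ in $N$ equal steps. This gives $d(w)^2\le|a|^2/N$ for every $N$, so $d(w)=0$.

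*Step 2: choose an origin.*

Since neither agent is a dictator, shrinking gives points with
$$F(a,y)=a\ne y\qquad\text{and}\qquad F(x,b)=b\ne x.$$
By Step 1 we may slide $a$ part of the way towards $y$, so assume $a\ne b$. Then $F(a,b)$ differs from $a$ or from $b$. Exchanging the agents if necessary, assume $F(a,b)\ne b$.

Take $b$ as the origin and put $O=O(0)$. Then $O\ne\{0\}$, and $O$ contains $[0,o]$ for each $o\in O$. Since $0$ is a point of $O$ nearest to $x\neq0$, we have $\langle x,o\rangle\le0$ for all $o\in O$.

*Step 3: zoom in.*

The sets $tO$ increase with $t>0$. The closure $K$ of their union is a cone, not necessarily convex. On the unit circle, $\operatorname{dist}(\cdot,K)$ vanishes somewhere and equals $1$ at $x/|x|$. So there is a unit vector $w$ with $\operatorname{dist}(w,K)=\frac12$.

The point $z_t=tF(w/t,0)$ is a point of $tO$ nearest to $w$, so $|w-z_t|\to\frac12$ as $t\to\infty$. Along a subsequence, $z_t\to z\in K$ with $|w-z|=\frac12$. In particular $z\ne0$ and $z\ne w$. As $z$ is the point nearest to $w$ on the ray $\mathbb R_{\ge0}z\subseteq K$, we have $w-z\perp z$.

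At the profile $(w/t,0)$, the directions from the outcome to the two agents are those of $w-z_t$ and $-z_t$. Along our subsequence they converge to perpendicular directions. ∎

### 3.3 Many agents make a T

**Lemma 2.** *Let $f$ be a unanimous strategyproof mechanism for $2m+1$ agents, with no dictator. Then $f$ has a shape in which at least $m$ vectors equal $e_2$, one equals $-e_1$, and the rest equal $e_1$.*

*Proof.* Call a group *decisive* if, whenever its members all report the same point, that point is the outcome. Two disjoint groups cannot both be decisive, so some group of size $m$ is not decisive. Enlarge it to a maximal non-decisive group $B$. By unanimity there is an agent $c\notin B$. Let $A$ consist of the remaining agents.

Since $B$ is not decisive, shrinking gives points $y_0\ne q$ such that the outcome is $q$ when $B$ reports $y_0$ and everyone else reports $q$.

*Suppose $A$ is empty.* Merge $B$ to get a two-agent mechanism. In it, $B$ is not a dictator. Neither is $c$: otherwise $c$ would be a dictator for $f$, since in any profile we can shrink all of $B$ to the outcome. Lemma 1(b) and a reflection give the required shape.

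*Suppose $A$ is not empty.* Let $F_s(x,y)$ be the outcome when $A$ reports $x$, $B$ reports $y$ and $c$ reports $s$. By maximality, $A\cup B$ and $B\cup\{c\}$ are decisive. So every $F_s$ is unanimous, and $F_q(x,q)=q$ for all $x$. Also $F_q(q,y_0)=q\neq y_0$. Thus $F_q$ has no dictator.

Lemma 1(b) gives profiles for $F_q$, indexed by $L=1,2,\dots$, whose angles at the outcome tend to $\pi/2$. Shrink the $L$th profile so that $A$ is $L$ times as far from the outcome as $B$. For each $L$, choose the origin, orthogonal axes and unit of length so that
$$\text{the outcome is }0,\qquad B\text{ is at }e_2,\qquad A\text{ is at }Lv_L,\qquad\text{where } v_L\to e_1 .$$

Now move $c$ to $-e_1$, and let $z_L$ be the new outcome. Agent $c$ could obtain $0$ by returning to her old report, and Lemma 1(a) applies to every $F_s$. Hence
$$|z_L+e_1|\le1\qquad\text{and}\qquad\langle v_L-z_L/L,\ e_2-z_L\rangle\le0 .$$
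So $(z_L)$ is bounded, and every limit point $z$ satisfies $|z+e_1|\le1$ and $\langle e_1,z\rangle\ge0$. This forces $z=0$. Therefore the directions from $z_L$ to $A$, $B$ and $c$ tend to $e_1$, $e_2$ and $-e_1$. ∎

### 3.4 The T is the median's worst case

Fix $\alpha\ge1$. For $\theta\in[0,\pi]$, define
$$H(\theta)=\inf_{r\ge0}\Big(\alpha^p\,(r^2-2r\cos\theta+1)^{p/2}-r^p\Big)\in[-\infty,\alpha^p].$$
This is the infimum of $\alpha^p|x-g|^p-|x|^p$ over a ray from the origin at angle $\theta$ to a unit vector $g$. The function $H$ is nondecreasing. Put
$$T(\theta)=m\,H(\theta)+m\,H(\tfrac\pi2-\theta)+H(\tfrac\pi2+\theta).$$

**Lemma 3.** *If $T(\theta)\ge0$ for all $\theta\in[0,\frac\pi4]$, then $\mathrm{AR}_p(\mathrm{CM})\le\alpha$.*

The proof bounds each agent's contribution according to her quadrant, as in [GJ, H].

*Proof.* Since $T(0)\ge0$, the function $H$ is finite. Take a profile $x$ and a point $g\ne\mathrm{CM}(x)$. By translating, scaling, and reflecting or exchanging the coordinates, assume that $\mathrm{CM}(x)=0$ and $g=(\sin\theta,\cos\theta)$ with $\theta\in[0,\frac\pi4]$.

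Choose a set $W$ of exactly $m+1$ agents with $x_{i1}\le0$, and a set $S$ of exactly $m+1$ agents with $x_{i2}\le0$. Then $|W\cap S|=j+1$ for some $0\le j\le m$, and the agents fall into four classes.

| Class | Number of agents | Angle between $x_i$ and $g$ is at least |
|---|---|---|
| $W$ only | $m-j$ | $\theta$ |
| $S$ only | $m-j$ | $\frac\pi2-\theta$ |
| both | $j+1$ | $\frac\pi2+\theta$ |
| neither | $j$ | $0$ |

An agent at the origin lies on every ray, so she needs no separate treatment. Hence
$$\sum_i\big(\alpha^p|x_i-g|^p-|x_i|^p\big)\ \ge\ (m-j)\big[H(\theta)+H(\tfrac\pi2-\theta)\big]+(j+1)H(\tfrac\pi2+\theta)+jH(0).$$
The right side is affine in $j$. At $j=0$ it equals $T(\theta)\ge0$. At $j=m$ it is at least $(m+1)H(\frac\pi2)+mH(0)=T(0)\ge0$. So it is nonnegative for all $0\le j\le m$. ∎

### 3.5 Conclusion of the proof

Let $f$ be strategyproof with no dictator. This covers every anonymous strategyproof $f$. We may assume $\alpha=\mathrm{AR}_p(f)<\infty$, so $f$ is unanimous.

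Take the shape given by Lemma 2, with $b\ge m$ vectors equal to $e_2$. Apply (1) with $g=(\sin\theta,\cos\theta)$, where $\theta\in[0,\frac\pi4]$, and take the infimum over each $r_i$. This gives
$$0\ \le\ b\,H(\theta)+(2m-b)\,H(\tfrac\pi2-\theta)+H(\tfrac\pi2+\theta)\ \le\ T(\theta).$$
The last step uses $b\ge m$ and $H(\theta)\le H(\frac\pi2-\theta)$. By Lemma 3, $\mathrm{AR}_p(\mathrm{CM})\le\alpha$. ∎

## 4. Extensions

**Theorem 1 holds without anonymity.** Only dictatorships remain to be treated. Let $\alpha$ be the ratio of a dictatorship with $n=2m+1\ge3$ agents. Put the dictator at $0$ and everyone else at $e_1$. Comparing with $g=e_1$ and $g=e_1/2$ gives
$$\alpha^p\ \ge\ \max(2,\,2^{p-1})\ \ge\ \beta:=\max(2^{p/2},\,2^{p-1}).$$
For perpendicular vectors $x,x'$ and any $g$, the comparison of $\ell_p$ and $\ell_2$ norms, the triangle inequality and convexity give
$$|x|^p+|x'|^p\ \le\ \max(2^{1-p/2},1)\,|x-x'|^p\ \le\ \beta\,\big(|x-g|^p+|x'-g|^p\big).$$
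This is the pairing estimate of [CLW, H]. It shows that $H(\theta)+H(\frac\pi2-\theta)\ge0$. Also $H(\frac\pi2+\theta)\ge0$ directly from the definition. So $T\ge0$, and Lemma 3 applies.

**Theorem 1 holds for even $n$, for anonymous $f$.** Let $n=2m$, and let CM choose any median in each coordinate. Suppose $\alpha=\mathrm{AR}_p(f)<\infty$. Merge the agents into two groups of size $m$. By anonymity, neither group is a dictator. Lemma 1(b) and (1) then give $H(\theta)+H(\frac\pi2-\theta)\ge0$ for $\theta\in[0,\frac\pi4]$.

Repeat the count in Lemma 3 with $|W|=|S|=m$ and $|W\cap S|=j$. The lower bound becomes
$$(m-j)\big[H(\theta)+H(\tfrac\pi2-\theta)\big]+j\big[H(0)+H(\tfrac\pi2+\theta)\big]\ \ge\ 0 ,$$
so $\mathrm{AR}_p(\mathrm{CM})\le\alpha$.

**The case $p=\infty$.** The $p$-norm and the maximum norm on $\mathbb R^n$ differ by a factor of at most $n^{1/p}$. Hence $\mathrm{AR}_p(f)\to\mathrm{AR}_\infty(f)$ for every $f$, and all the optimality statements pass to the maximum-distance objective.
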